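# A short proof of the 19/6 bound for signed-circuit covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Ye proved that every flow-admissible signed graph with $m\ge1$ edges has a signed-circuit cover of length less than $19m/6$. We give a short proof: we build three covers at once and keep the shortest. An appendix, which the proof does not use, refines the same method to lower the bound to $3m$.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. We write $|A|$ for the number of edges of $A$, and $A+B$ for symmetric difference. A subgraph is *even* if all its degrees are even.

In a signed graph, a cycle is *negative* if it has an odd number of negative edges, and *positive* otherwise. The graph is *unbalanced* if it has a negative cycle. *Switching*, that is, reversing all signs in an edge cut, preserves the sign of every cycle.

A *barbell* consists of two edge-disjoint negative cycles that either share exactly one vertex, or are disjoint and joined by a path meeting them only at its ends. A *signed circuit* is a positive cycle or a barbell. A *cover* is a family of signed circuits, with repetitions allowed, that contains every edge. The *length* $\ell(\mathcal F)$ of a family is $\sum_{D\in\mathcal F}|D|$.

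A signed graph is *flow-admissible* if it has a nowhere-zero integer flow. Equivalently, every edge lies in a signed circuit [3]. We use only the second description.

**Theorem 1** (Wu and Ye [10]). *Every flow-admissible signed graph with $m\ge1$ edges has a cover of length less than $\frac{19}{6}m$.*

**Previous results.** The earlier constants were $11$ (Máčajová, Raspaud, Rollová and Škoviera [8]), $14/3$ (Lu, Cheng, Luo and Zhang [7]), $25/6$ (Chen and Fan [4]) and $11/3$ (Kaiser, Lukot'ka, Máčajová and Rollová [6]). To my knowledge, $19/6$ is the best general constant in the literature (see the list in [11]), and [10] contains its only proof.

Like [10], we use Menger's theorem and the following classical result on unsigned graphs. The proof of Theorem 1 needs nothing else.

**The 5/3 theorem** (Bermond, Jackson and Jaeger [2]; Alon and Tarsi [1]). *The edges of a bridgeless graph $K$ can be covered by cycles of total length at most $\frac53|K|$.*

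**What is new.** The proof in [10] is organised around an extremal parameter $\tau$, the least number of cycle edges in a barbell. Its key Lemma 2.5 contracts negative cycles, finds a minimum $T$-join, lifts it and minimises again, in order to save $\tau/2$. Lemmas 3.4 and 3.5 spend this saving to correct parity and to prescribe the multiplicity of a chosen loop.

We need none of this. An odd number $k\ge3$ of negative cycles is instead covered twice by three sets of even size:

- all the cycles but the first;
- all the cycles but the second;
- the first and second alone.

Taking the first two to be a *closest* pair makes the trivial estimates sufficient. Any two of the three sets yield a cover, and we average. The remaining case $k=1$ is handled directly. The three covers play symmetric roles, so bridges require only a reordering. We also replace the 4-cover theorem used in [10, Theorem 2.2] by a standard two-line averaging argument.

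The appendix proves the bound $3m$, which appears to be new.

**What is borrowed.** Covering the bridgeless positive part separately comes from [7]. Using only half of that part for an even subgraph, and pairing negative cycles by a join, come from [10]. Three covers spliced at negative loops were used in [6] for trees of Eulerian graphs. There one fixed cover uses every loop twice, whereas here that cover may depend on the loop.

## 2. Three elementary lemmas

**Lemma 2.** *Let $W$ be a bridgeless subgraph of a graph and let $A$ be any edge set. There is an even subgraph $Z$ of $W$ such that $A+Z$ contains at most half the edges of $W$.*

*Proof.* Choose $Z$ uniformly at random. Each edge of $W$ lies on a cycle of $W$, and adding that cycle permutes the even subgraphs of $W$. So the edge lies in $A+Z$ with probability $1/2$. ∎

Call a family of negative cycles *separated* if they are edge-disjoint and any two share at most one vertex. Any two of them, together with a shortest path between them (possibly trivial), form a barbell.

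**Lemma 3.** *Every even subgraph of a signed graph decomposes into positive cycles and a separated family of negative cycles.*

*Proof.* Remove positive cycles as long as possible, and decompose the rest into cycles. If two of these shared two vertices, their union would contain three internally disjoint paths with the same ends. Two of those paths would form a positive cycle, a contradiction. ∎

The number of negative cycles in such a decomposition has the same parity as the number of negative edges.

**Lemma 4.** *Let $G$ be a connected bridgeless signed graph with $m$ edges. Let $N_1,\dots,N_k$ be separated negative cycles with $q$ edges in total.*

*(a) If $k$ is even and a connected bridgeless subgraph $W$ meets every $N_i$, then the $N_i$ can be paired into barbells of total length at most $q+|W|/2$.*

*(b) If $k\ge2$, then two of the $N_i$ are at distance at most $(m-q)/2$.*

*Proof.* (a) Choose a vertex $v_i$ of $N_i\cap W$ for each $i$. Pair the $v_i$ arbitrarily, join each pair by a path in $W$, and let $J$ be the sum of these paths. The odd-degree vertices of $J$ are those occurring an odd number of times among the $v_i$. By Lemma 2 we can keep this property and assume $|J|\le|W|/2$.

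Now repeatedly remove from $J$ a path between two odd-degree vertices, and pair its ends. Pair the remaining $v_i$ with equal vertices. This pairing has total distance at most $|J|$.

(b) We may assume the cycles are vertex-disjoint. By Menger's theorem, two edge-disjoint paths join $N_1$ to $N_2\cup\dots\cup N_k$. Taken minimal, they use no edge of any $N_i$. The shorter has at most $(m-q)/2$ edges. ∎

## 3. Proof of Theorem 1

A *triple* consists of three covers in which each negative loop is used $2,1,1$ times, in an order that may depend on the loop. Its length is the sum of the three lengths.

**Proposition 5.** *Every connected, unbalanced, flow-admissible signed graph $G$ with $m$ edges has a triple of length at most $\frac{19}{2}m-7$.*

Theorem 1 follows component by component. In an unbalanced component, take the shortest cover of the triple. In any other component all signed circuits are cycles and all cycles are positive, so the 5/3 theorem applies.

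*Proof of Proposition 5.* We use induction on the number of bridges.

**Bridges.** Suppose $uv$ is a bridge. Delete it and add a negative loop at each of $u$ and $v$. This gives two connected unbalanced graphs with fewer bridges and $m+1$ edges in total.

A signed circuit through $uv$ splits into two barbells, one through each new loop. Hence both graphs are flow-admissible. Conversely, two such barbells splice into a barbell of $G$ when the two loops are replaced by $uv$.

Take a triple for each graph, and reorder one of them so that the multiplicities of the two new loops agree. Unite corresponding covers, splicing the barbells through the new loops. The four splices each save one edge. We obtain a triple of $G$ of length at most
$$\tfrac{19}{2}(m+1)-14-4<\tfrac{19}{2}m-7 .$$

**Set-up.** Now let $G$ be bridgeless. Switch so that the set $X$ of negative edges is as small as possible. Then no cut has more negative than positive edges, so the positive edges form a connected spanning subgraph $G^+$. Also $|X|\ge2$, because $X\neq\emptyset$ and no signed circuit has exactly one negative edge.

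Let $K$ be the union of the cycles of $G^+$, and put
$$\kappa=|K|\le m-2,\qquad h=m-\kappa/2 .$$
Let $\mathcal K$ be a family of cycles of $K$ that covers $K$ and has length at most $\frac53\kappa$.

A positive edge $s\notin K$ is the only positive edge of some cut. Since $G$ is bridgeless, this cut consists of $s$ and exactly one negative edge. Every cycle through that negative edge contains $s$. Therefore:

> (∗) A family of signed circuits that includes $\mathcal K$ is a cover, provided each negative edge lies on a cycle contained in one of its members.

Each negative edge closes a cycle with a path of $G^+$. Given $Y\subseteq X$, sum these cycles over $Y$ and apply Lemma 2 with $W=K$. This gives an even subgraph $H_Y$ whose set of negative edges is $Y$ and which contains at most half of $K$. Thus
$$|H_Y|\le h-|X\setminus Y| .$$

Decompose $H_X$ by Lemma 3. Let $N_1,\dots,N_k$ be the negative cycles obtained, with $q$ edges in total. Every negative loop of $G$ is one of them. Let $\mathcal A$ consist of $\mathcal K$ and the positive cycles obtained. Then
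$$\ell(\mathcal A)\le \tfrac53\kappa+h-q=m+\tfrac76\kappa-q .$$
By (∗), it remains to deal with the negative edges of the $N_i$.

**Case 1: $k\ne1$.** We form three families of barbells $\mathcal B_1,\mathcal B_2,\mathcal B_3$, using Lemma 4(a) with $W=G$.

- If $k$ is even, let $\mathcal B_1=\mathcal B_2$ pair all the $N_i$, and let $\mathcal B_3$ be empty.
- If $k$ is odd, number the cycles so that $N_1,N_2$ are a closest pair. Let $\mathcal B_1$ pair all but $N_1$, let $\mathcal B_2$ pair all but $N_2$, and let $\mathcal B_3$ consist of a shortest barbell on $N_1$ and $N_2$.

Each $N_i$ is used in exactly two families, once in each. By Lemma 4, the three families have total length at most
$$2q+\frac m2+\frac m2+\frac{m-q}2=\frac32(m+q).$$
So the three covers $\mathcal A\cup\mathcal B_i\cup\mathcal B_j$, for $i<j$, form a triple of length at most
$$3\ell(\mathcal A)+3(m+q)\le 6m+\tfrac72\kappa\le\tfrac{19}2m-7 .$$

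In the remaining cases $k=1$. Write $C=N_1$, so that $q=|C|$. No negative loop exists, except possibly $C$ itself.

**Case 2: $C$ has exactly one negative edge $e$.** Choose $f\in X\setminus\{e\}$ and decompose $H_{\{e,f\}}$ by Lemma 3. Either one positive cycle $D$ contains both $e$ and $f$, or they lie on two separated negative cycles, which we join into a barbell $D$ by Lemma 4(b). In both cases
$$|D|\le (m+h)/2=m-\kappa/4 .$$
Add two copies, one copy and one copy of $D$ to $\mathcal A$. This gives a triple of length at most
$$3\ell(\mathcal A)+4|D|\le 7m+\tfrac52\kappa-3<\tfrac{19}2m-7 .$$

**Case 3: $C$ has distinct negative edges $e,f$.** Let $Y$ be either $(X\cap C)\setminus\{e\}$ or $(X\cap C)\setminus\{f\}$. Lemma 3 applied to $H_Y$ yields an even number of negative cycles, and each of them meets $C$. By Lemma 4(a) with $W=C$, all cycles of this decomposition are contained in signed circuits of total length at most $h-1+q/2$.

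Add these circuits to $\mathcal A$ for both choices of $Y$. This gives a cover of length at most $3m+\kappa/6-2$. There are no negative loops, so three copies of this cover form a triple. Its length is at most
$$9m+\kappa/2-6\le\tfrac{19}2m-7 .$$

This proves Proposition 5 and Theorem 1. ∎

**Remark.** If $G$ is bridgeless and $|X|$ is even, then $\mathcal A\cup\mathcal B_1$ is already a cover. Its length is at most $\frac32m+\frac76\kappa<\frac83m$, which is the second bound of [10].

## Appendix. The same method gives 3m

Nothing above depends on this appendix.

**Theorem 6.** *In Proposition 5, the bound can be replaced by $9m-6$. Hence every flow-admissible signed graph with $m\ge1$ edges has a cover of length less than $3m$.*

We need one more lemma. Its proof reads dual variables as radii of disjoint balls, as in the "control zones" of Jünger and Pulleyblank [5].

**Lemma 7.** *Let $v_1,\dots,v_k$, with $k\ge2$, be vertices of a connected bridgeless graph $W$, not necessarily distinct. Some permutation $\pi$ without fixed points satisfies $\sum_i d(v_i,v_{\pi(i)})\le|W|$.*

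*Proof.* By Egerváry's duality theorem for the assignment problem [9, Chapter 17], the minimum of this sum equals $\sum_i(a_i+b_i)$ for some reals with $a_i+b_j\le d(v_i,v_j)$ whenever $i\ne j$. Put $r_i=(a_i+b_i)/2$, and number so that $r_1\ge r_2\ge\cdots$. Then $r_i+r_j\le d(v_i,v_j)$ for $i\neq j$. We must show that $2\sum_i r_i\le|W|$.

If $r_2\le0$, then $2\sum_i r_i\le2d(v_1,v_2)\le|W|$ by Menger's theorem.

Otherwise, regard the edges as unit intervals. The open balls with centres $v_i$ and radii $r_i>0$ are pairwise disjoint, and there are at least two of them. Each centre is joined to another centre by two edge-disjoint paths, so its ball contains total length at least $2r_i$. Summing proves the claim. ∎

*Proof of Theorem 6.* The bridge step is unchanged, since $9(m+1)-12-4<9m-6$. So keep the set-up of Section 3.

Let $A\subseteq K$. Contracting all edges of $G^+$ outside $A$ gives a connected bridgeless graph with edge set $A$. Apply Lemma 7 to it with $k=3$, and discard the longest of the three paths. This gives:

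> (∗∗) Among any three vertices, one is joined to the other two by paths $P_1,P_2$ of $G^+$ with $|P_1\cap A|+|P_2\cap A|\le\frac23|A|$.

**Case 1.** If $k\ge2$, apply Lemma 7 to one vertex from each $N_i$, and form a barbell on $N_i$ and $N_{\pi(i)}$ for each $i$. If $k=0$, take no barbells. The total length is at most $2q+m$.

Each barbell shares a cycle with at most two others. So the barbells can be divided into $\mathcal B_1,\mathcal B_2,\mathcal B_3$ such that the two barbells on each $N_i$ lie in different families. Since $q\le h$, the resulting triple has length at most
$$3\ell(\mathcal A)+2(2q+m)\le 5m+\tfrac72\kappa+q\le 6m+3\kappa\le9m-6 .$$

**Case 2.** If $e$ is not a loop, use three copies of the cover $\mathcal A\cup\{D\}$ from Section 3. Each has length at most $2m+\frac{11}{12}\kappa\le3m-2$.

If $e$ is a loop, apply (∗∗) with $A=K$ to its vertex and the two ends of $f$. Then $P_1\cup P_2\cup\{e,f\}$ contains a barbell $D'$ with $e$ and $f$ on its cycles, and $|D'|\le m-\kappa/3$.

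Since $k=1$, the set $X\setminus\{f\}$ has even size. Lemmas 3 and 4(a) turn $H_{X\setminus\{f\}}$ into a family $\mathcal G$ of signed circuits, of length at most $h+m/2$, that uses $e$ once. Two copies of $\mathcal A\cup\{D'\}$, together with $\mathcal K\cup\mathcal G\cup\{D'\}$, form a triple. Its length is at most
$$\tfrac{13}2m+\tfrac52\kappa-2<9m-6 .$$

**Case 3.** We use a minimal cover by arcs, as in [11]. Choose three vertices that divide $C$ into three arcs, each with an odd number of negative edges. Apply (∗∗) to them with $A=K\setminus C$. Let $L_i$ be the one of these three arcs that has the same ends as $P_i$.

Cut $P_i$ at its vertices on $C$, and discard the edges of $C$. Each remaining subpath closes a positive cycle with exactly one arc of $C$. The sum of these cycles agrees outside $C$ with the even subgraph $P_i+C+L_i$. Both have an even number of negative edges, so they cannot differ by $C$, and they are therefore equal. Thus these cycles cover the negative edges of $C\setminus L_i$.

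The arcs $L_1,L_2$ are edge-disjoint, so the cycles for $i=1,2$ together cover $X\cap C$. Let $\mathcal Z$ be a minimal subfamily that does so. Among three arcs through a common edge, one lies in the union of the other two. Hence $\mathcal Z$ uses each edge of $C$ at most twice.

Let $S$ be the set of positive edges outside $K$. Since $C\subseteq H_X$, we have $|C\cap K|\le\kappa/2$, and so
$$\ell(\mathcal Z)-q\le q+\tfrac23|K\setminus C|+2|S\setminus C|\le |X|+2|S|+\tfrac56\kappa .$$
Thus $\mathcal A\cup\mathcal Z$ is a cover of length at most
$$m+2\kappa+2|S|+|X|=3m-|X|\le 3m-2 .$$
Three copies of it form the required triple. ∎
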